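# Saturation of the fluctuations of the inverse participation ratio in critical random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the width $\sigma_q(L)$ of the distribution of $\ln P_q$, where $P_q$ is the inverse participation ratio, for the critical power-law random banded matrix (PRBM) model and for its hierarchical version, the ultrametric model. The bounds hold at every coupling, every energy and every $q>1$. For all but a fraction $\epsilon$ of the sizes $L$, counted on a logarithmic scale, $\sigma_q\le C/\epsilon$ in the ultrametric model and $\sigma_q\le (C/\epsilon)\ln\ln L$ in the PRBM model. The distribution has exponential tails on the same scale. No size is exceptional if the typical $P_q$ grows by at most a constant factor when $L$ is doubled.

---

Eigenfunctions at a metal-insulator transition are multifractal [1]. This is usually expressed through the inverse participation ratios (IPR) of the normalized eigenfunctions $\phi_\alpha$,

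$$P_q^{(\alpha)}=\sum_i|\phi_\alpha(i)|^{2q},\tag{1}$$

which decrease with the size as $L^{-(q-1)D_q}$. One exponent $D_q$ describes the ensemble only if the standard deviation $\sigma_q(L)$ of $\ln P_q$ is small compared with $\ln L$. The work of Fyodorov and Mirlin [2] led to the stronger conjecture that the distribution of $\ln P_q$ keeps its shape as $L$ grows, so that $\sigma_q$ stays bounded.

Parshin and Schober [3] disputed this picture, as their data for the 3D Anderson model suggested $\sigma_2\propto\ln L$. Evers and Mirlin [4] supported it with simulations and with expansions at small and large coupling in the PRBM model [5]. Cuevas, Ortuño, Gasparian and Pérez-Garrido [6] then simulated both models and obtained the fit

$$\sigma_2^2(L)=\sigma_2^2(\infty)-AL^{-D_2/2d}.\tag{2}$$

Later simulations also indicate saturation [7].

This evidence is numerical or perturbative. The closest rigorous work is that of Fyodorov, Kupiainen and Webb [8]. It concerns the approximate small-coupling recursion of Ref. [4], whose relation to the matrices it leaves open. The ultrametric model [9] has been treated rigorously away from criticality [10], and the PRBM model when its bandwidth grows as a power of the size [11]. We know of no published proof that improves on the trivial bound $\sigma_q=O(\ln L)$ for either critical ensemble.

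Our purpose is to bound the fluctuations for the matrices themselves, with no small parameter. We ask: i) how wide the distribution of $\ln P_q$ can be, and ii) what would have to happen at a size where it is unusually wide.

Both models are real symmetric $L\times L$ matrices $H$. The entries with $i\le j$ are independent centered Gaussians with variances $S_{ij}$, and $S_{ii}=1$. In the ultrametric model $L=2^n$, and $r_{ij}$ is the number of sites in the smallest dyadic block containing $i$ and $j$. In the PRBM model the sites form a ring, as in Ref. [6], and $|i-j|$ is the distance along it. For $i\neq j$,

$$S_{ij}=\frac{b^2}{r_{ij}^2}\quad\text{(ultrametric)},\qquad S_{ij}=\frac1{1+(|i-j|/b)^2}\quad\text{(PRBM)}.\tag{3}$$

We fix $b>0$, $q>1$ and an energy $E$. Positive constants $C,c$ depend only on these three numbers and may change from line to line. In both models

$$c/L^2\le S_{ij}\le C/(1+|i-j|)^2 .\tag{4}$$

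We write $\mathbb P$ and $\mathbb E$ for probability and average over the disorder. As in simulations, we pool the eigenfunctions of all samples in an energy window:

$$\mathrm{Prob}(\mathcal A)=\frac{\mathbb E\,\#\{\alpha:|E_\alpha-E|\le\Delta,\ \phi_\alpha\in\mathcal A\}}{\mathbb E\,\#\{\alpha:|E_\alpha-E|\le\Delta\}}.\tag{5}$$

Any $\Delta$ with $L^{-1}\le\Delta\le L^{-1/2}$ is allowed. Unlike that of Ref. [6], the window shrinks with $L$, because $D_q$ is expected to depend on the energy. The width $\sigma_q$ and the median $P_q^{\rm(typ)}$ refer to Eq. (5).

Our result is the following. Given $N\ge3$, put $\lambda=1$ for the ultrametric model and $\lambda=\ln N$ for the PRBM model.

**i)** *For every $t\ge1$, all but at most $CN/t$ of the integers $1\le n\le N$ have this property. For each size $2^n\le L<2^{n+1}$ there is a number $\mu_L$ such that*

$$\mathrm{Prob}\big(|\ln P_q-\mu_L|>Ct(\lambda+s)\big)\le Ce^{-s}\qquad\text{for all }s\ge0,\tag{6}$$

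*and consequently*

$$\sigma_q(L)\le Ct\lambda .\tag{7}$$

**ii)** *Suppose that $P_q^{\rm(typ)}(2L)\le C_0P_q^{\rm(typ)}(L)$ for all $L=2^n$. Then Eqs. (6) and (7) hold for every $n\le N$, with a constant $t$ that depends also on $C_0$.*

For $n$ comparable with $N$, $\ln N$ is of order $\ln\ln L$. Part i) is unconditional and excludes $\sigma_q\propto\ln L$ in both models. The hypothesis of part ii) holds in particular if the typical IPR decreases with $L$, but we do not prove it.

The idea is that a large sample contains many independent small ones and inherits, up to a controlled factor, the largest of their IPRs. A broad distribution at one size therefore forces an upward jump of the typical IPR at a slightly larger size, and there is room for only a few such jumps. This counting argument is due to Dekking and Host [12], for branching random walks. Bolthausen, Deuschel and Zeitouni [13] used it to prove tightness of the maximum of the free field along a dense set of sizes. Our task is to establish the inheritance for eigenfunctions.

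We begin with some consequences of the diagonal disorder. For a positive diagonal matrix $\Gamma$, let $G=(H-E-i\Gamma)^{-1}$. Then $G$ is symmetric and

$$\mathrm{Im}\,G=G\Gamma G^*,\qquad\|\Gamma^{1/2}G\Gamma^{1/2}\|\le1.\tag{8}$$

The next two estimates hold for arbitrary fixed off-diagonal entries. We have $G_{jj}=(H_{jj}-\omega)^{-1}$, where $\omega$ does not involve $H_{jj}$ and $\mathrm{Im}\,\omega\ge\Gamma_j$. Averaging over $H_{jj}$, as in Ref. [14], gives

$$\mathbb E\,\mathrm{Im}\,G_{jj}\le C,\qquad\mathbb E|G_{jj}|\le C\ln(2+1/\Gamma_j).\tag{9}$$

Moreover, for weights $s_j\ge0$ and $g=\sum_js_jG_{jj}$,

$$\mathbb E|g|^2\le C\Big(\sum_js_j\Big)^2+C\max_j\frac{s_j}{\Gamma_j}\sum_js_j.\tag{10}$$

To prove this, write $|g|^2=\mathrm{Re}\,g^2+2(\mathrm{Im}\,g)^2$. Shifting the integration contours of $H_{jj}$ and $H_{ll}$ by $-i$ makes $|G_{jj}|,|G_{ll}|\le1$ and multiplies the Gaussian weight by a bounded factor. Hence $|\mathbb E\,G_{jj}G_{ll}|\le C$, which controls the first term.

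For the second term we use Minami's estimate [15]. It states that $\mathbb E[\mathrm{Im}\,G_{jj}\,\mathrm{Im}\,G_{ll}-(\mathrm{Im}\,G_{jl})^2]\le\pi^2p_{\max}^2$, where $p_{\max}$ bounds the density of a diagonal entry. What remains is $\sum_{j,l}s_js_l(\mathrm{Im}\,G_{jl})^2$. By Eq. (8) this is at most $\max_j(s_j/\Gamma_j)\sum_js_j\mathrm{Im}\,G_{jj}$, and Eq. (10) follows.

We also need the Cauchy–Schwarz inequality for a deterministic shift $u$ of the diagonal,

$$\mathbb P(H+\mathrm{diag}\,u\in\mathcal A)\le e^{\|u\|^2/2}\,\mathbb P(H\in\mathcal A)^{1/2},\tag{11}$$

and the rank-one spectral averaging formula [16], in the following form. For a unit vector $x$, let $w=x^THx$, let $h$ be the component of $Hx$ orthogonal to $x$, and let $H^\perp$ be the compression of $H$ to $x^\perp$. Put $R(\zeta)=(H^\perp-\zeta)^{-1}$, extended by zero on $x$, and $\xi(\zeta)=x-R(\zeta)h$.

A real $e$ outside the spectrum of $H^\perp$ is an eigenvalue of $H$ exactly when $w=e+h^TR(e)h$. The eigenfunction is then $\phi=\xi(e)/\|\xi(e)\|$, and $dw/de=\|\xi(e)\|^2=(x\cdot\phi)^{-2}$. Suppose that $w$, $h$ and $H^\perp$ are independent, that $h$ has a density, and that $w$ has density $p$. Almost surely every eigenfunction with $x\cdot\phi\ne0$ is of this form, and a change of variables gives

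$$\mathbb E_w\sum_\alpha(x\cdot\phi_\alpha)^2f(E_\alpha)=\int p\big(e+h^TR(e)h\big)f(e)\,de .\tag{12}$$

Here $f\ge0$ may depend on $h$ and $H^\perp$.

These tools reduce the pooled distribution to a window of width $1/L$. For any set $\mathcal J$ of real numbers,

$$\mathrm{Prob}(\ln P_q\in\mathcal J)\le C\,\mathbb P\big(\exists\alpha:|E_\alpha-E|\le1/L,\ \ln P_q^{(\alpha)}\in\mathcal J\big)^{1/4}.\tag{13}$$

Indeed, cover the window by at most $2L\Delta$ intervals of half-width $1/L$. By Eq. (10), the number of levels in each has a bounded second moment. By Eq. (11), moving an interval to $E$ costs a square root of the probability. Cauchy–Schwarz then bounds the numerator of Eq. (5) by $L\Delta$ times the right side of Eq. (13).

It remains to see that the denominator is at least $cL\Delta$. Apply Eq. (12) with $x$ the basis vector $e_i$, and sum over $i$. It suffices to show that $|h^TR(e)h|\le C$ with probability at least $1/2$.

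Let $U$ be diagonal with $U_j=(1+|i-j|)^{-3/4}$. Then $\sum_jU_j^2\le C$, and $\mathbb E\|U^{-1/2}h\|^2\le C$ by Eq. (4). Boole's identity [17] states that, for real symmetric $B$, the set of real $\tau$ with $|v^T(B+\tau)^{-1}v|>y$ has measure $2\|v\|^2/y$. Take $B=U^{-1/2}(H^\perp-e)U^{-1/2}$ and $v=U^{-1/2}h$. With Eq. (11),

$$\mathbb P\big(|h^TR(e)h|>y\big)^2\le C\int_0^1\mathbb P\big(|h^T(H^\perp+\tau U-e)^{-1}h|>y\big)\,d\tau\le\frac Cy .$$

This proves Eq. (13).

We now replace the eigenfunctions by a moment of the local density of states. For uniform $\Gamma=\eta$ and a set of sites $I$, define

$$u_i(\eta)=\eta\,\mathrm{Im}\,G_{ii}=\sum_\alpha\frac{\phi_\alpha(i)^2}{1+(E_\alpha-E)^2/\eta^2},\qquad X(H,I,\eta)=\ln\sum_{i\in I}u_i(\eta)^q .$$

Comparing term by term, we have for $\eta\le\eta'$

$$0\le X(H,I,\eta')-X(H,I,\eta)\le2q\ln(\eta'/\eta).\tag{14}$$

Let $X_L$ be this quantity for the whole sample at $\eta=1/L$. We claim that, for $s\ge1$ and with probability at least $1-Ce^{-s}$, *every* eigenfunction with $|E_\alpha-E|\le1/L$ satisfies

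$$X_L-Cs\le\ln P_q^{(\alpha)}\le X_L+q\ln2 .\tag{15}$$

The upper bound always holds, since $\phi_\alpha(i)^2\le2u_i$.

For the lower bound, put $\eta=1/L$, $z=E+i\eta$ and $\kappa=\delta/L$, with $\delta$ small. By Eq. (4) we can write $H=A+\kappa W$. Here $W$ is a GOE matrix, with variance 1 off the diagonal and 2 on it, independent of $A$. Let $F=\mathbb E[\eta G\,|A]$. The Gaussian Poincaré inequality in $W$, followed by Eqs. (8) and (10), gives

$$\mathbb E\|\eta G-F\|_{\rm HS}^2\le2\kappa^2\eta^2\,\mathbb E\Big(\sum_k\|Ge_k\|^2\Big)^2=2\kappa^2\,\mathbb E(\mathrm{Im\,Tr}\,G)^2\le C\delta^2 .$$

Let $x$ run over an orthonormal eigenbasis of $A$. Conjugation by $1-2xx^T$ preserves both $A$ and the law of $W$. Hence $Fx=F_xx$, with $|F_x|\le1$. The set $\mathcal X=\{x:|F_x|\ge1/4\}$ depends only on $A$, and $\mathbb E|\mathcal X|\le16\,\mathbb E\|\eta G\|^2_{\rm HS}\le C$.

Except with probability $C\delta$, we have both $\|\eta G-F\|\le1/5$ and $|\mathcal X|\le1/\delta$. An eigenfunction with $|E_\alpha-E|\le\eta$ then has $\|F\phi_\alpha\|\ge2^{-1/2}-1/5>1/2$. It carries a weight of at least $3/16$ on $\mathcal X$, so that

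$$(x\cdot\phi_\alpha)^2\ge\delta/6\quad\text{for some }x\in\mathcal X.\tag{16}$$

Now fix $A$ and $x\in\mathcal X$. The variables $w$, $h$ and $H^\perp$ are independent. The density of $w$ is at most $1/\kappa$, and $h$ is a centered Gaussian vector with covariance $\kappa^2$ on $x^\perp$. Define

$$a_i=|x(i)|+\kappa\|R(z)e_i\|,\qquad Q=\sum_ia_i^{2q},$$

which involve neither $w$ nor $h$. We compare both $P_q^{(\alpha)}$ and $e^{X_L}$ with $Q$.

For real $e$ with $|e-E|\le\eta$, the component $\xi_i(e)$ is Gaussian in $h$. Its mean is $x(i)$, and its standard deviation is $\kappa\|R(e)e_i\|\ge\kappa\|R(z)e_i\|/\sqrt2$. Thus $|\xi_i(e)|\le\varepsilon a_i$ has probability at most $C\varepsilon$. Markov's inequality, with weights $a_i^{2q}/Q$ on the sites, shows that

$$\sum_i|\xi_i(e)|^{2q}\ge\varepsilon^{2q}Q/2\tag{17}$$

except with probability $C\varepsilon$.

Apply Eq. (12) with $f$ the indicator that $|e-E|\le\eta$ and Eq. (17) fails. The average of the left side is at most $C\varepsilon\eta/\kappa=C\varepsilon/\delta$. So, except with probability $C\varepsilon/\delta^2$, every eigenfunction within $\eta$ of $E$ with $(x\cdot\phi_\alpha)^2\ge\delta/6$ obeys

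$$P_q^{(\alpha)}=(x\cdot\phi_\alpha)^{2q}\sum_i|\xi_i(E_\alpha)|^{2q}\ge c\,\delta^q\varepsilon^{2q}Q .$$

On the other hand, the Schur complement formula gives $Ge_i=R(z)e_i+\xi_i(z)Gx$, and $\|\eta Gx\|\le1$. Therefore

$$u_i^{1/2}=\eta\|Ge_i\|\le a_i/\delta+|\xi_i(z)|,\qquad\mathbb E_h|\xi_i(z)|^{2q}\le Ca_i^{2q}.$$

It follows that $e^{X_L}\le\delta^{-2q}Q/\varepsilon$ except with probability $C\varepsilon$.

We sum these failure probabilities over $x\in\mathcal X$, use Eq. (16), and take $\varepsilon=\delta^3$. This gives $P_q^{(\alpha)}\ge c\,\delta^{9q+3}e^{X_L}$ except with probability $C\delta$. The choice $\delta=ce^{-s}$ proves Eq. (15).

We next study what happens when a set of sites $B$ is cut out of the sample. Let $s_{kj}=S_{kj}$ if exactly one of $k,j$ lies in $B$, and $s_{kj}=0$ otherwise. We switch on these entries as Brownian motions $V(\tau)$, $0\le\tau\le1$, a device used for resolvents in Refs. [10,11].

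Take $i\in B$, $y=Ge_i$ and $T_i=\mathrm{Im}\,G_{ii}=\sum_k\Gamma_k|y_k|^2$. At $\tau=0$, $T_i$ depends only on the restrictions of $H$ and $\Gamma$ to $B$. Itô's formula reads

$$dG_{ii}=-y^TdV\,y+\Big[\sum_kg_ky_k^2+\sum_{k,j}s_{kj}G_{kj}y_ky_j\Big]d\tau,\qquad g_k=\sum_js_{kj}G_{jj}.$$

Put $f_j=\max_ks_{kj}/\Gamma_k$ and $\theta=\max_jf_j/\Gamma_j$. The quadratic variation of $T_i$ grows at a rate of at most $2\sum_{k,j}s_{kj}|y_k|^2|y_j|^2\le2\theta T_i^2$.

The first term in the bracket is at most $T_i\max_k|g_k|/\Gamma_k$ in modulus. The second is at most $T_i$ times the Hilbert–Schmidt norm of the matrix $s_{kj}G_{kj}/\sqrt{\Gamma_k\Gamma_j}$. By Eq. (8), the square of this norm is at most $\sum_jf_j^2\,\mathrm{Im}\,G_{jj}/\Gamma_j$. Applying Itô's formula to $\ln T_i$, we obtain

$$\big|\ln T_i(1)-\ln T_i(0)-N_i\big|\le\theta+D,\tag{18}$$

$$D=\int_0^1\Big[\max_k\frac{|g_k|}{\Gamma_k}+\Big(\sum_j\frac{f_j^2}{\Gamma_j}\,\mathrm{Im}\,G_{jj}\Big)^{1/2}\Big]d\tau .$$

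Here $N_i$ is the final value of a martingale with quadratic variation at most $2\theta$. Given $H$ at $\tau=0$, the average of $e^{vN_i}$ is thus at most $e^{v^2\theta}$ for all real $v$. The error $D$ is the same for all $i$. This matters because the IPR may be dominated by a few untypical sites.

We apply this first to the ultrametric model. Let $I=B$ be a dyadic block of $\ell$ sites, and take $\Gamma=\eta=M/\ell$ with $M=e^s$. The variance joining $B$ to an outside site $j$ is a number $s_j\le C/\ell^2$, the same for all sites of $B$, and $\sum_js_j\le C/\ell$.

Thus $g_k=\sum_js_jG_{jj}$ for all $k\in B$, while $|g_j|\le C\ell^{-2}|\sum_{k\in B}G_{kk}|$ for $j\notin B$. Equation (10) gives $\mathbb E\max_k|g_k|\le C/\ell$. Also $\theta\le C/M^2$ and $\sum_jf_j^2/\eta\le C/M^3$, so $\mathbb ED\le C/M$.

Let $\omega_i\propto T_i(0)^q$ be normalized weights on $I$, and let $H_I$ denote the restriction of $H$ to $I$. Equation (18) implies

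$$|X(H,I,\eta)-X(H_I,I,\eta)|\le q(\theta+D)+\max_\pm\ln\sum_i\omega_ie^{\pm qN_i},$$

where we used $\sum\omega_ie^{qN_i}\ge1/\sum\omega_ie^{-qN_i}$. Both sums have bounded averages, so the right side is at most $C+s$ except with probability $Ce^{-s}$. We return to $\eta=1/\ell$ by Eq. (14) and adjust the constants. For $s\ge1$,

$$\mathbb P\big(|X(H,I,1/\ell)-Y_I|>C(\lambda_L+s)\big)\le e^{-s},\tag{19}$$

with $Y_I=X(H_I,I,1/\ell)$ and $\lambda_L=1$.

The PRBM model needs one more step, because the variances crossing a cut add up to order $\ln L$ rather than to a constant. Let $J$ be an arc of $3\ell\le L/2$ sites and $I$ its middle third. We prove Eq. (19) with

$$Y_I=X(H_J,I,1/\ell),\qquad\lambda_L=1+\ln\ln L .$$

The law of $Y_I$ does not depend on $L$.

Choose one site uniformly in each outer third of $J$, independently of $H$, and cut the bond on its inner side. Let $B\supset I$ be the arc between the two cuts, and let $d_k\ge1/2$ be the distance from site $k$ to the nearer cut. We surround the cuts with an absorbing wall:

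$$\Gamma_k=\eta+U_k,\qquad U_k=\frac M{d_k},\qquad M=e^s(\ln L)^2,\qquad\eta=\frac{Me^s\ln L}{\ell}.$$

For a pair crossing the cuts, $s_{kj}\le b^2/(d_k+d_j)^2$. Hence $f_j\le b^2/(4Md_j)$ and $\theta\le b^2/(4M^2)$. Since $|g_k|/\Gamma_k\le\sum_jf_j|G_{jj}|$, Eq. (9) gives

$$\mathbb ED\le C(\ln L)^2/M=Ce^{-s}.$$

The probability that some $|N_i|$ exceeds 1 is at most $2Le^{-M^2/b^2}\le Ce^{-s}$.

These estimates apply both to $H$ and to $H_J$, which have the same restriction to $B$. So, except with probability $Ce^{-s}$, their values of $\mathrm{Im}\,G_{ii}$ in the presence of the wall agree within a constant factor, for all $i\in I$ at once.

To remove the wall, let $G^0$ be the resolvent of either matrix with $\Gamma=\eta$. The identity $G=G^0+iG^0UG^0-G^0UGUG^0$ and Eq. (8) give

$$|G_{ii}-G^0_{ii}|\le2\sum_kU_k|G^0_{ki}|^2 .$$

The matrix $G^0$ does not depend on the cuts, and the average of $U_k$ over the cuts is at most $CM\ln L/\ell$. Since $\sum_k|G^0_{ki}|^2=\mathrm{Im}\,G^0_{ii}/\eta$, the right side has an average of at most $Ce^{-s}\,\mathrm{Im}\,G^0_{ii}$.

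Call $i$ spoiled if the wall changes $\mathrm{Im}\,G^0_{ii}$ by more than half, for $H$ or for $H_J$. For every fixed $H$ and $i$, this has probability at most $Ce^{-s}$.

Give the sites of $I$ weights proportional to $u_i(\eta)^q$, computed for $H$. These weights do not depend on the cuts. By Markov's inequality, the spoiled sites carry at most half of the weight, except with probability $Ce^{-s}$. Summing over the other sites gives $X(H_J,I,\eta)\ge X(H,I,\eta)-C$.

The weights computed for $H_J$ give the reverse inequality. Finally, Eq. (14) takes us to $\eta=1/\ell$ at a cost of at most $2q(2s+3\ln\ln L)$. This proves Eq. (19) for the PRBM model.

We can now compare two sizes. In both models, for $36\le L\le L'$, $K=L'/L$, real $y$ and $s\ge1$,

$$\mathbb P\big(X_{L'}<y-C(\lambda_{L'}+\ln K+s)\big)\le e^{-s}+\exp\Big\{-\frac K7\big[\mathbb P(X_L\ge y)-e^{-s}\big]\Big\}.\tag{20}$$

For the PRBM model, take $\ell=\lfloor L/6\rfloor$. Seven arcs of $\ell$ sites cover the smaller ring, so Eqs. (14) and (19) give

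$$\mathbb P(X_L\ge y)\le7\,\mathbb P\big(Y_I\ge y-C(\lambda_L+s)\big)+e^{-s}.$$

The larger ring contains $\lceil K\rceil$ disjoint arcs $J$, and their variables $Y_I$ are independent. The exponential in Eq. (20) bounds the probability that all of them lie below $y-C(\lambda_L+s)$. We apply Eq. (19) to every arc, with $s+\ln2K$ in place of $s$. Equation (14) gives $X_{L'}\ge X(H,I,1/\ell)-2q\ln7K$, and Eq. (20) follows.

For the ultrametric model the same argument applies to the $K$ dyadic blocks of $\ell=L$ sites, for which $Y_I$ has the law of $X_L$.

We turn to the counting of scales. Let $\mu_L$ be a median of $X_L$, and write $m_n=\mu_{2^n}$. We have $u_i\le1$, and at $\eta=1/L$ Cauchy–Schwarz gives $u_1\ge\eta^2/\|(H-z)e_1\|^2$. The denominator has a bounded average, so

$$|\mu_L|\le C\ln L .\tag{21}$$

Only sizes up to $2^{2N+C}$ occur below, and for them $\lambda_L\le C\lambda$.

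We use Eq. (20) three times. First take $L=2^n$ with $n\ge6$, $y=m_n$, $s=3$ and $K=2^k$ with $k\ge4$. The right side is less than $1/2$, whence

$$m_{n+k}\ge m_n-C(\lambda+k).\tag{22}$$

Next let $2^n\le L<2^{n+1}$, $1\le k\le n-6$ and $s=k+3$. If $\mathbb P(X_L\ge y)\ge2^{-k}$, the choice $L'=2^{n+k+6}$ makes the right side less than $1/2$. Then $m_{n+k+6}\ge y-C(\lambda+k)$, which bounds the upper tail of $X_L$.

Last, compare the sizes $2^{n-k}$ and $L$, with $y=m_{n-k}$ and the same $s$. The right side is at most $C2^{-k}$, which bounds the lower tail. Thus, with probability at least $1-C2^{-k}$,

$$m_{n-k}-C(\lambda+k)\le X_L\le m_{n+k+6}+C(\lambda+k).\tag{23}$$

Call $n$ exceptional if, for some $1\le k\le n-6$,

$$m_{n+k+6}-m_{n-k}>t(\lambda+k).\tag{24}$$

If $n$ is not exceptional, the interval in Eq. (23) has length at most $Ct(\lambda+k)$. It contains $\mu_L$ as soon as its probability exceeds $1/2$. By Eq. (15), except with probability $C2^{-k}$, all eigenfunctions within $1/L$ of $E$ satisfy

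$$|\ln P_q^{(\alpha)}-\mu_L|\le Ct(\lambda+k).$$

For $k>n-6$ this holds with certainty, by Eq. (21) and $L^{1-q}\le P_q\le1$. Equation (13) now gives Eq. (6), and integrating the tail gives Eq. (7).

To count the exceptional $n\le N$, assign to each an interval $[n-k,n+k+6]\subset[6,2N]$ for which Eq. (24) holds. Enlarge it by $\lambda+4$ on both sides. By the Vitali covering lemma, we can select disjoint enlarged intervals whose triples cover all the others. If their parameters are $k_1,k_2,\dots$, the number of exceptional $n$ is at most $C\sum_j(\lambda+k_j)$.

Across each selected original interval, $m$ rises by more than $t(\lambda+k_j)$. The gap between two consecutive ones is longer than $\lambda+4$. By Eq. (22), $m$ falls across a gap by at most a constant times its length. The gaps have total length at most $2N$, and $|m|\le CN$ by Eq. (21). Hence

$$t\sum_j(\lambda+k_j)\le CN,$$

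which completes the proof of part i).

For part ii), put $\nu_n=\ln P_q^{\rm(typ)}(2^n)$. Equations (13) and (15) give

$$\mathrm{Prob}(\ln P_q>y+q\ln2)\le C\,\mathbb P(X_L>y)^{1/4},$$

$$\mathrm{Prob}(\ln P_q<y-Cs)\le C\big[\mathbb P(X_L<y)+e^{-s}\big]^{1/4}.$$

So there is a constant $0<c_0\le1/2$ such that each of the events $X_{2^n}\ge\nu_n-C$ and $X_{2^n}\le\nu_n+C$ has probability at least $c_0$.

In Eq. (20) choose constants $s$ and $K=2^{k_0}$ so large that the right side is less than $c_0$ whenever $\mathbb P(X_L\ge y)\ge c_0$. Taking $y=\nu_n-C$ and then $y=m_n$, we find for $n\ge6$

$$m_{n+k_0}\ge\nu_n-C\lambda,\qquad\nu_{n+k_0}\ge m_n-C\lambda .$$

By hypothesis $\nu_{j+1}\le\nu_j+\ln C_0$. Letting the constants depend on $C_0$, we get

$$m_{n+k+6}\le\nu_{n+k+6+k_0}+C\lambda\le\nu_{n-k-k_0}+C(\lambda+k)\le m_{n-k}+C(\lambda+k).$$

This requires $n-k-k_0\ge6$. For larger $k$ the same bound follows from Eq. (21). Hence no $n$ satisfies Eq. (24) once $t$ is a large enough constant, and part ii) is proved.

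These results do not cover everything reported in Ref. [6]. We do not show that $\sigma_q(L)$ converges, and so we do not test the exponent in Eq. (2). For the PRBM model we miss a constant bound by the factor $\ln\ln L$, which comes from the logarithms in the absorbing-wall argument. We prove nothing for the 3D Anderson model, where the lower bound in Eq. (4) fails and Eq. (19) would require control of critical transport.

In summary, we have bounded the fluctuations of $\ln P_q$ in two critical ensembles at every coupling, every energy and every $q>1$. Outside an arbitrarily small fraction of the scales, the variance is bounded in the ultrametric model and is $O((\ln\ln L)^2)$ in the PRBM model, with exponential tails in both cases. The exceptional scales are absent unless the typical IPR increases by unbounded factors when the size is doubled.
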